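\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\X}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\divi}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[The zero fiber and algebraic integrability]
{The zero fiber of an integrable system\\
and a converse to Kowalevski's criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{37J35, 14H70, 14K05, 34M55}
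\keywords{Integrable systems; Kowalevski exponents; Rational solutions}

\begin{abstract}
We consider weight homogeneous Liouville integrable systems whose zero fiber
has the expected dimension and satisfies a condition on its equilibria, which
holds for the Mumford systems and for Kowalevski's top. We prove that such a
system is algebraically completely integrable if and only if its Kowalevski
exponents are integers and its solutions in the zero fiber are rational. If the
zero fiber is generically reduced and the flows are generically independent on
it, either condition suffices. When the origin is the only equilibrium in the
zero fiber, we complete all fibers, singular or not, into a projective family
on which the flows are complete.
\end{abstract}

\maketitle

\section{Introduction}

A polynomial integrable system is algebraically completely integrable (a.c.i.)
when its generic complex level sets are open subsets of Abelian varieties on
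which the flows are straight line motions \cite{AMV}. A basic problem of the
subject is to recognize this property from the equations. The classical
necessary condition goes back to Kowalevski \cite{Kow}: the eigenvalues of
certain explicit matrices, now called the Kowalevski exponents, have to be
integers. It was developed in \cite{AM82,Yo,Ha}, and it is easy to test.

The known sufficient conditions are of a different nature. One may find a Lax
pair or a separation of variables. Otherwise one has two theorems of Adler and
van Moerbeke. The first requires a \emph{coherent tree} of Laurent solutions,
a global condition on the way in which all families of such solutions fit
together \cite{AM89}. The second, the complex Liouville theorem
\cite[Ch.~6]{AMV}, requires a projective embedding of the generic fiber in
which one of the vector fields extends holomorphically. The embedding has to be
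found anew for each system. For instance, the recent treatment in \cite{LDD} of
a system with two degrees of freedom takes place in $\mathbf P^{24}$.

Inoue, Vanhaecke and Yamazaki \cite{IVY} studied the most singular fiber of the
Mumford system, the one over zero. They showed that all solutions in it are
rational and give the rational solutions of the KdV hierarchy. Following
Beauville \cite{Be}, they also described this fiber as the complement of a
theta divisor in a compactified Jacobian. In their work, the generic fiber is
the model for the study of the zero fiber. We go in the opposite direction, for
systems which need not come with a spectral curve, and show that the zero fiber
decides whether the generic fiber is Abelian.

Let $F:\C^n\to\C^s$ be the momentum map of a weight homogeneous integrable
system (Definition \ref{def:system}), let $N=F^{-1}(0)$, and let $\X$ be its
vector field of weight one. We assume the following condition.
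\begin{enumerate}
\item[(E)] Every irreducible component of $N$ which contains a zero of $\X$,
other than the origin, has a dense subset swept out by scale invariant
solutions of $\X$.
\end{enumerate}
It holds in particular when $\X$ has no zero in $N\setminus\{0\}$. We prove the
following four statements (Theorems \ref{main} and \ref{thm:completion},
Corollary \ref{cor:deform}).
\begin{enumerate}
\item The system is a.c.i.\ if and only if its Kowalevski exponents are
integers and the solutions of $\X$ in $N$ are rational functions of time.
\item Suppose that $N$ is generically reduced and that the integrable vector
fields are generically independent on $N$. Then each of the two conditions in
(1) implies the other. So Kowalevski's condition alone is necessary and
sufficient, and so is the rationality of the solutions in $N$.
\item Algebraic integrability is inherited by every integrable perturbation of
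the vector fields and of the integrals by terms of lower weight.
\item If the system is a.c.i.\ and $\X$ has no zero in $N\setminus\{0\}$, then
$\C^n$ is the complement of a relatively ample divisor in a smooth variety,
flat and projective over $\C^s$, on which all flows are complete. The completed
zero fiber is a disjoint union of affine spaces, whose dimensions are read off
from the Kowalevski exponents.
\end{enumerate}
To our knowledge, (1) and (2) are the first sufficient conditions for algebraic
integrability which involve only the zero fiber and the exponents. No Laurent
series has to be computed, no resonance condition has to be checked, and no
embedding has to be found. For Kowalevski's top, the verification takes half a
page.

The main step is to show that the one-forms which are dual to the flows on a
generic fiber have no poles at infinity. A pole would produce a first integral
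of positive weight on the normalization of a component of $N$, and this is
incompatible with solutions which tend to the origin. The exponents then control
the zeros of the product of these forms, and Kawamata's characterization of
Abelian varieties \cite{Ka} completes the proof.

\noindent
{\it Outline of the paper.}
In \S2 we state the criterion and prove its necessity. The time forms are
studied in \S3, and the sufficiency is proved in \S4. In \S5 we complete the
fibers. In \S6 we treat perturbations and examples, and discuss the hypotheses.

\section{Weight homogeneous integrable systems}

\subsection{The setting}
Fix positive integers $w_1,\dots,w_n$. For $x\in M:=\C^n$ and $\lambda\in\C^*$
we put
\[
\lambda\cdot x=(\lambda^{w_1}x_1,\dots,\lambda^{w_n}x_n),\qquad
\|x\|=\max_j|x_j|^{1/w_j},\qquad
E=\sum_jw_jx_j\frac{\partial}{\partial x_j}.
\]
A polynomial $f$ has weight $d$ if $Ef=d\,f$. A polynomial vector field has
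weight $\nu$ if it raises weights by $\nu$. Its flow then satisfies
\begin{equation}\label{scaling}
\Phi_t(\lambda\cdot x)=\lambda\cdot\Phi_{\lambda^\nu t}(x).
\end{equation}

\begin{definition}\label{def:system}
A \emph{weight homogeneous integrable system} consists of polynomials
$F=(F_1,\dots,F_s)$ of positive weights $d_1,\dots,d_s$, and of $r=n-s\geqslant1$
commuting polynomial vector fields $\X_1,\dots,\X_r$ which annihilate $F$ and
have weights $\nu_1=1$ and $\nu_2,\dots,\nu_r\geqslant1$. We require that
\begin{enumerate}
\item[(i)] the \emph{zero fiber} $N=F^{-1}(0)$ has dimension $r$;
\item[(ii)] for generic $b\in\C^s$, the $\X_i$ are independent at every point
of $M_b:=F^{-1}(b)$.
\end{enumerate}
The system is \emph{a.c.i.} if, for generic $b$, every connected component of
$M_b$ is a Zariski open subset of an Abelian variety on which the $\X_i$ are
translation invariant.
\end{definition}

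We write $\X=\X_1$, we denote its flow by $\Phi$, and we call its zeros
\emph{equilibria}. We let $\C^*$ act on $\C^s$ with weights $d_j$. By (i) and
homogeneity, $F$ is flat and all its fibers have pure dimension $r$.

The Poisson structure plays no further role. In the Hamiltonian case, $\X_i$ is
the vector field of $F_i$ and $F_{r+1},\dots,F_s$ are Casimirs. Then (ii)
follows from generic smoothness, provided that the Poisson structure has rank
$2r$ along the generic fiber.

\subsection{The criterion}
The \emph{indicial locus} is
\[
\cI=\{c\in M\setminus\{0\}\mid \X(c)+E(c)=0\}.
\]
Its points correspond to the scale invariant solutions $t\mapsto t^{-1}\cdot c$,
so $\cI\subset N$. The \emph{Kowalevski exponents} are the eigenvalues of the
matrices
\[
K(c)=\Bigl(\frac{\partial(\X x_j)}{\partial x_k}(c)+w_j\delta_{jk}\Bigr),
\qquad c\in\cI.
\]
The substitution $x=t^{-1}\cdot\xi$ transforms $\dot x=\X(x)$ into
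\begin{equation}\label{xi}
t\,\frac{d\xi}{dt}=\X(\xi)+E(\xi),
\end{equation}
and $K(c)$ is the linear part of the right hand side at $c$.

The irreducible components of $N$ are invariant under $\C^*$ and under the
flows. A \emph{general} point is a point of some dense Zariski open subset. We
call a component
\begin{enumerate}
\item[$\bullet$] \emph{indicial} if $\X$ is a non-zero multiple of $E$ at its
general point, that is, if $\C^*\cdot\cI$ contains a dense subset of it;
\item[$\bullet$] \emph{transitive} if $\X_1,\dots,\X_r$ are independent at its
general point.
\end{enumerate}
Condition (E) says that a component which is not indicial contains no
equilibrium other than the origin.

\begin{theorem}\label{main}
For a weight homogeneous integrable system which satisfies {\rm(E)}, the
following conditions are equivalent.
\begin{enumerate}
\item[(a)] The system is a.c.i.
\item[(b)] The Kowalevski exponents are integers, and all solutions of $\X$ in
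$N$ are rational functions of $t$.
\item[(c)] No Kowalevski exponent is a positive rational number outside $\Z$,
and for each component of $N$, either it is transitive or the solution through
its general point is rational.
\end{enumerate}
If all components of $N$ are transitive and $dF$ has rank $s$ at their general
points, then each of the two conditions in {\rm(b)} is by itself equivalent
to~{\rm(a)}.
\end{theorem}

Clearly (b) implies (c). We prove in \S4 that (c) implies (a). The remaining
assertions follow from this and from the next proposition.

\subsection{Necessity}
The integrality of the exponents in (1) below is classical \cite{Ha,AMV}. We
include the short argument because it is used again in (2).

\begin{proposition}\label{prop:necessary}
\begin{enumerate}
\item Condition {\rm(a)} implies {\rm(b)}.
\item Suppose that all components of $N$ are transitive and that $dF$ has rank
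$s$ at their general points. If the solutions in $N$ are rational, then the
Kowalevski exponents are integers.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $c\in\cI$, so that $\Phi_t(c)=(1+t)^{-1}\cdot c$. Continuing the flow along
the circle $|1+t|=1$ gives a germ of biholomorphism $h$ of $(M,c)$. By
\eqref{xi}, its derivative at $c$ is $\exp(2\pi\sqrt{-1}K(c))$. So the exponents
at $c$ are integers as soon as $h$ is the identity.

(1) The solutions in generic fibers are single valued. Hence $h$ is the identity
on a dense set, and therefore everywhere.

Now let $q\in N$ and let $b$ be generic. The variety
$\{(z,x)\mid F(x)=z\cdot b\}$ is defined by $s$ equations in $\C^{n+1}$, so it
has no component inside $\{0\}\times N$. It therefore contains a holomorphic arc
$(\epsilon^k,\sigma(\epsilon))$ with $k\geqslant1$ and $\sigma(0)=q$. The
meromorphic arc $\epsilon^{-k}\cdot\sigma(\epsilon)$ lies in a component $U$ of
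$M_b$. It extends to a holomorphic arc in the Abelian variety which contains
$U$, and we lift it to an arc $u(\epsilon)$ in the universal cover $\C^r$. Near
$u(0)$ write $x_j=g_j/g_0$, where $g_0$ has no zero over $U$. If $e\in\C^r$
represents $\X$, then by \eqref{scaling}
\[
x_j\bigl(\Phi_t\,\sigma(\epsilon)\bigr)=
\frac{\epsilon^{kw_j}\,g_j(u(\epsilon)+\epsilon^kte)}
{g_0(u(\epsilon)+\epsilon^kte)} .
\]
The left hand side is holomorphic near $(\epsilon,t)=(0,0)$. The numerator and
the denominator belong to $\C[t][[\epsilon]]$, and the denominator is not zero.
Comparing the lowest powers of $\epsilon$, we see that $x_j(\Phi_tq)$ is
rational.

(2) The germ $h$ preserves $F$, commutes with the $\X_i$, and is the identity on
$N$. It also commutes with the action of $\lambda\in\C^*$ close to $1$, because
by \eqref{scaling} conjugation by $\lambda$ replaces the circle by a nearby
loop. Choose a general point $q\in N$ near $c$. Around $q$ there are coordinates
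$(t_1,\dots,t_r,F_1,\dots,F_s)$ with $\X_i=\partial/\partial t_i$. In these
coordinates $h$ has the form $t_i\mapsto t_i+T_i(F)$, with $T_i$ holomorphic at
$0$. Commutation with $\lambda$ gives
$T_i(\lambda\cdot b)=\lambda^{-\nu_i}T_i(b)$. Since $\nu_i>0$, we get $T_i=0$.
So $h$ is the identity near $q$, and hence near $c$.
\end{proof}

\begin{lemma}\label{lem:decay}
Let $N'$ be a component of $N$ without equilibria other than the origin. Every
rational solution in $N'$ tends to the origin as $t\to\infty$.
\end{lemma}

\begin{proof}
A non-zero rational solution can be written as $x(t)=t^m\cdot(c+o(1))$, with
$m\in\mathbf Q$ and $c\in N'\setminus\{0\}$. Choose $j$ with $(\X x_j)(c)\ne0$.
Then $\dot x_j$ has exact order $t^{m(w_j+1)}$, and it is $O(t^{mw_j-1})$. Hence
$m\leqslant-1$.
\end{proof}

\section{The time forms}

In this section and the next, we fix a value $b$ such that $M_b$ is smooth and
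the $\X_i$ are independent on it. We also fix a connected component $U$ of
$M_b$, and a smooth projective variety $\bar U$ which contains $U$ as a dense
open subset. The \emph{time forms} $\omega_1,\dots,\omega_r$ on $U$ are defined
by $\omega_i(\X_j)=\delta_{ij}$. They are closed, since the $\X_j$ commute.

We say that a component of $N$ is \emph{attracted} if it is transitive, or if
the solution through its general point is rational and tends to the origin as
$t\to\infty$. In both cases, a general point $q$ lies on an irreducible
algebraic curve $\Gamma$ such that
\begin{equation}\label{Gamma}
0\in\Gamma,\qquad
T_x\Gamma\subset\langle\X_1(x),\dots,\X_r(x)\rangle
\quad\text{for general }x\in\Gamma .
\end{equation}
Indeed, one takes the closure of $\C^*\cdot q$ in the first case, and the
closure of the solution in the second.

\begin{theorem}\label{thm:forms}
If every component of $N$ is attracted, then the time forms are holomorphic
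on~$\bar U$.
\end{theorem}

\subsection{The cone over a fiber}\label{cone}
Let $Z$ be the normalization of the closure in $\C\times M$ of
$\{(z,z\cdot x)\mid z\in\C^*,\ x\in U\}$. It is an affine variety of dimension
$r+1$. The map $p(z,x)=z^{-1}\cdot x$, together with $z$, identifies
$\{z\ne0\}$ with $\C^*\times U$. The divisor $\{z=0\}$ maps to $N$ by a finite
map. As $\dim N=r$, each of its components $Z_a$ maps onto a component of $N$.

The action of $\C^*$ and the local flows of the $\X_i$ lift to $Z$, and they
preserve each $Z_a$. We denote by $\cE=z\,\partial/\partial z+E$ the generator
of the action. We have
\begin{equation}\label{push}
\cE z=z,\qquad \X_iz=0,\qquad p_*\cE=0,\qquad p_*\X_i=z^{\nu_i}\X_i .
\end{equation}

Let $Z^\circ\subset Z$ be the $\C^*$-invariant open set on which both $Z$ and
the reduced divisor $\{z=0\}$ are smooth. Choose a projective resolution
$\pi:\tilde Z\to Z$ which is an isomorphism over $Z^\circ$, and such that
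$\divi(z)=\sum m_aD_a$ has simple normal crossings. The components $D_a$ which
are not $\pi$-exceptional are the strict transforms of the $Z_a$.

We use the negativity lemma in the following form \cite[Lemma 3.6.2]{BCHM}: if
$G\ne0$ is an effective $\pi$-exceptional real divisor, then some component of
$G$ is covered by complete curves $C$ with $G\cdot C<0$.

\begin{lemma}\label{lem:max}
Let $Q=\sum q_aD_a$ be a real divisor with at least one positive coefficient.
Suppose that, whenever $q_a>0$, we have $Q\cdot C\geqslant0$ for all complete
curves $C\subset D_a$ which are not contained in a fixed proper analytic subset
of $D_a$. Then the maximum of $q_a/m_a$ is attained at a component which is not
exceptional.
\end{lemma}

\begin{proof}
Let $\mu$ be the largest of $0$ and the ratios $q_a/m_a$ of the non-exceptional
components. Write $Q-\mu\divi(z)=G-G'$, with $G$ and $G'$ effective and without
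common components. Then $G$ is exceptional, and its components have $q_a>0$. If
$G\neq0$, the negativity lemma gives a complete curve $C$ with $G\cdot C<0$,
$Q\cdot C\geqslant0$ and $C\not\subset G'$. Since $\divi(z)\cdot C=0$, we obtain
$G\cdot C=Q\cdot C+G'\cdot C\geqslant0$, a contradiction. Thus
$Q\leqslant\mu\divi(z)$, and in particular $\mu>0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:forms}}
Let $\omega$ be a linear combination of the time forms, and put
$\eta=p^*\omega$. By \eqref{push},
\begin{equation}\label{eta}
\eta(\cE)=0,\qquad \eta(\X_i)\in\C\,z^{\nu_i}.
\end{equation}
The form $\eta$ is closed and has poles only along the $D_a$. So, if $u_a$ are
local equations of the $D_a$, we can write locally on $\tilde Z$
\[
\eta=dg+\sum_a\rho_a\frac{du_a}{u_a}.
\]
Here the residues $\rho_a$ are constants, and $g$ is meromorphic and well
defined up to a holomorphic function. Let $P=\sum k_aD_a$ be the polar divisor
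of $g$.

For a non-exceptional component $D$, we identify a dense open subset of $D$ with
$D^\circ=\pi(D)\cap Z^\circ$. The map from $\pi(D)$ to the corresponding
component of $N$ is finite and generically \'etale. So the curves \eqref{Gamma}
lift: a general point of $D^\circ$ lies on an irreducible curve
$\Gamma\subset\pi(D)$ which contains a point above the origin, and whose general
tangent line is in the span of the $\X_i$.

\smallskip
\noindent{\it Step 1: $P=0$.}
Suppose not. If $k_a>0$, the leading coefficient of $g$ is a well defined
non-zero section of $\cO(P)|_{D_a}$. Hence Lemma \ref{lem:max} applies to $P$.
It gives a non-exceptional component $D$, with coefficients $k>0$ in $P$ and $m$
in $\divi(z)$, such that $mP\leqslant k\divi(z)$.

The local functions $z^kg^m$ are therefore holomorphic. Their restrictions to
$D$ do not depend on the choice of $g$, and they define a non-zero holomorphic
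function $\phi$ on all of $D$. Near a point of $D^\circ$, the fields $\cE$ and
$\X_i$ are tangent to $D$, so $\cE g$ and $\X_ig$ are holomorphic by
\eqref{eta}. Since $z^kg^{m-1}$ vanishes on $D$, it follows that
\[
\cE\phi=k\phi,\qquad \X_i\phi=0\qquad\text{on }D^\circ .
\]
The set $\{\|x\|=1\}$ is compact in $D$, so the first equation gives
$|\phi|\leqslant\mathrm{const}\cdot\|x\|^k$ on $D^\circ$. By the second
equation, $\phi$ is constant on each curve $\Gamma$. As $\Gamma$ reaches the
origin, this constant is $0$. Thus $\phi$ vanishes at the general point of $D$,
a contradiction.

\smallskip
\noindent{\it Step 2: all residues vanish.}
Suppose not. After multiplying $\omega$ by a constant, we may assume that
$\Re\rho_a<0$ for some $a$. By the residue sequence, $\sum\rho_a[D_a]=0$ in
$H^2(\tilde Z,\C)$. So $Q=-\sum(\Re\rho_a)D_a$ has degree zero on all complete
curves. By Lemma \ref{lem:max} there is a non-exceptional component $D=D_{a_0}$
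such that the number $\beta=-\rho_{a_0}/m_{a_0}$ satisfies
\[
\Re\beta>0,\qquad \Re(\rho_a+\beta m_a)\geqslant0\quad\text{for all }a .
\]
By Step 1, the form $\eta+\beta\,dz/z$ is logarithmic. It has no pole along $D$,
and we denote its restriction to $D$ by $\eta_0$. The residues of $\eta_0$ have
non-negative real parts. Hence, for every holomorphic arc
$\gamma:\{|\epsilon|<1\}\to\pi(D)$ which lies in $D^\circ$ for $\epsilon\neq0$,
\begin{equation}\label{res}
\Re\operatorname{Res}_0\gamma^*\eta_0\geqslant0 .
\end{equation}
Here we use that $\gamma$ lifts to $D$, because $\pi$ is proper. On $D^\circ$
the form $\eta_0$ is $\C^*$-invariant, and \eqref{eta} gives
$\eta_0(\cE)=\beta$ and $\eta_0(\X_i)=0$.

Let $\gamma$ parametrize a branch of a curve $\Gamma$ at a point above the
origin. Then $\gamma^*\eta_0=0$. After replacing $\epsilon$ by a sufficiently
high power, we can write $\gamma(\epsilon)=\epsilon\cdot\gamma_1(\epsilon)$,
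where $\gamma_1$ is still holomorphic at $0$. We obtain
\[
0=\gamma^*\eta_0=\gamma_1^*\eta_0+\beta\,\frac{d\epsilon}{\epsilon},
\]
which contradicts \eqref{res} for $\gamma_1$.

\smallskip
\noindent{\it Step 3.}
We have shown that $\eta$ is holomorphic on $\tilde Z$. If $\omega$ had a pole
on $\bar U$, its pull-back by some arc $x(\epsilon)$, lying in $U$ for
$\epsilon\neq0$, would have a pole. For large $k$, the arc
$(\epsilon^k,\epsilon^k\cdot x(\epsilon))$ is holomorphic and lifts to
$\tilde Z$. The pull-back of $\eta$ by this lift is $x^*\omega$, a
contradiction. \qed

\section{Proof of the criterion}

Throughout this section we assume that the time forms are holomorphic on
$\bar U$, and we put $\Omega=\omega_1\wedge\dots\wedge\omega_r$. This form has
no zero on $U$. Our aim is to show that the only pluricanonical forms on
$\bar U$ are the multiples of its powers.

\subsection{Essential divisors}
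A component $D$ of $\bar U\setminus U$ is called \emph{essential} if the
restrictions of the $\omega_i$ to $D$ have rank $r-1$ at its general point.

\begin{lemma}\label{lem:constant}
A regular function $f$ on $U$ which has no pole along any essential divisor is
constant.
\end{lemma}

\begin{proof}
The form $\alpha=\sqrt{-1}\sum\omega_i\wedge\bar\omega_i$ is closed,
semi-positive on $\bar U$, and positive on $U$. The integral of $\alpha^{r-1}$
over a non-essential boundary divisor is zero. Suppose that $f$ is not constant,
and let $x\in U$. The integral of $\alpha^{r-1}$ over the polar divisor of
$f-f(x)$ is zero, whereas its integral over the zero divisor is positive. This
is impossible, as the two divisors are homologous.
\end{proof}

Let $D$ be essential. Near a general point of $D$, the time map
$\int(\omega_1,\dots,\omega_r)$ sends $D$ isomorphically onto a germ of smooth
hypersurface $S\subset\C^r$. In suitable local coordinates on the source and on
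the target, this map is
\[
(u,y)\mapsto(u^e,y),\qquad D=\{u=0\}.
\]
We call $e$ the \emph{index} of $D$. The form $\Omega$ vanishes along $D$ to
order $e-1$. For each $\X_i$, viewed as a constant vector field on $\C^r$, there
are two possibilities.
\begin{enumerate}
\item[($\alpha$)] It is tangent to $S$. Then $\X_i$ is regular at the general
point of $D$ and tangent to $D$. In particular, it does not increase the order
of a pole along $D$.
\item[($\beta$)] It is transversal to $S$ at a general point. The preimage of
the line through this point in the direction $\X_i$ is then an embedded disc
$\epsilon\mapsto x(\epsilon)$, transversal to $D$. It is a solution of $\X_i$
with time $t=\epsilon^e$. If $e>1$, this solution has an algebraic branch point.
\end{enumerate}

Let $m>0$ be the largest of the numbers $-\operatorname{ord}_D(x_j)/w_j$. Near a
general point of $D$, we have
\begin{equation}\label{leading}
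x=u^{-m}\cdot(c+o(1)),\qquad c\neq0,
\end{equation}
for a choice of the fractional powers of $u$. Since $F$ is constant on $U$, the
\emph{leading point} $c$ belongs to $N$. Up to the action of $\C^*$, it depends
only on the point of $D$. We call $D$ \emph{stationary} if its general leading
point is an equilibrium.

\begin{lemma}\label{lem:index}
If an essential divisor $D$ is not stationary and has index $e>1$, then some
Kowalevski exponent is a positive rational number outside $\Z$.
\end{lemma}

\begin{proof}
Choose $j$ such that $(\X x_j)(c)\neq0$ for the general leading point $c$. By
\eqref{leading}, $\X x_j$ has a pole of order $m(w_j+1)$, while $x_j$ has a pole
of order at most $mw_j$. So $\X$ is in case ($\beta$), and we get a solution
$x(\epsilon)$ with $t=\epsilon^e$. We take $u=\epsilon$ along this disc.

The derivative $dx_j/dt$ has a pole of order at most $mw_j+e$, whence
$m\leqslant e$. If $c_l\ne0$, then $dx_l/dt$ has a pole of order exactly
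$mw_l+e$, and $\X x_l$ has a pole of order at most $m(w_l+1)$. Hence $m=e$.
Thus $x=t^{-1}\cdot\xi$, where $\xi=\sum_{k\geqslant0}\xi_k\epsilon^k$ satisfies
\eqref{xi} and $\xi_0\neq0$. In particular $\xi_0\in\cI$.

The disc is embedded and $e>1$, so $\xi$ is not a function of $\epsilon^e$. Let
$k$ be the least index with $\xi_k\neq0$ which is not divisible by $e$. The
coefficient of $\epsilon^k$ in \eqref{xi} reads $(k/e)\,\xi_k=K(\xi_0)\xi_k$.
\end{proof}

\subsection{Indicial components}
The exponents give no direct information on stationary divisors. We control
these through the following lemma. Since $Z$ is normal, the map $p$ of
\S\ref{cone} defines a morphism to $\bar U$ near the general point of each
$Z_a$.

\begin{lemma}\label{lem:indicial}
If $Z_a$ lies above an indicial component of $N$, then the closure of $p(Z_a)$
is an essential divisor which is not stationary.
\end{lemma}

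\begin{proof}
Near a general point of $Z_a=\{u=0\}$ there is a holomorphic function $\varphi$
without zeros such that $\X+\varphi\cE$ vanishes on $Z_a$. So
$\X+\varphi\cE=uW$, with $W$ holomorphic. Since $z$ is a power of $u$ times a
unit, the equation $uW(z)=\varphi z$ shows that $W$ is transversal to $Z_a$.

The form $\theta=p^*(\omega_2\wedge\dots\wedge\omega_r)$ is holomorphic, closed
and not zero. By \eqref{push} we have $\iota_W\theta=0$. Hence $\theta$ is the
pull-back of $\theta|_{Z_a}$ under the local projection along $W$, so that
$\theta|_{Z_a}\neq0$. The image $p(Z_a)$ lies in $\bar U\setminus U$, because
$z^{-1}\cdot x$ is unbounded near $Z_a$. Its closure is therefore an essential
divisor. The leading point at the image of a general point of $Z_a$ is, up to
scaling, the corresponding point of $N$, and this is not an equilibrium.
\end{proof}

\subsection{Conclusion}

\begin{lemma}\label{lem:kawamata}
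Suppose that, for all $k\geqslant1$ and all holomorphic pluricanonical forms
$f\Omega^{k}$ on $\bar U$, the function $f$ has no pole along any essential
divisor. Then $U$ is an open subset of an Abelian variety on which the $\X_i$
are translation invariant.
\end{lemma}

\begin{proof}
Such an $f$ is regular on $U$, hence constant by Lemma \ref{lem:constant}. So
$\bar U$ has Kodaira dimension zero. By Kawamata's theorem
\cite[Theorem 1]{Ka}, the Albanese map $\bar U\to A$ of such a variety is
surjective with connected fibers. Since $\Omega\neq0$, it is also generically
finite, so it is birational. The $\omega_i$ are then the pull-backs of a basis
of the invariant forms on $A$. The map $U\to A$ is \'etale and birational, hence
an open immersion, and the $\X_i$ are dual to the $\omega_i$.
\end{proof}

\noindent{\it Proof of {\rm(c)} $\Rightarrow$ {\rm(a)} in Theorem \ref{main}.}
An indicial component of $N$ is attracted, since its general solution is a time
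translate of $t^{-1}\cdot c$. By (E), the other components contain no
equilibrium except the origin, so they are attracted by (c) and Lemma
\ref{lem:decay}. Thus the time forms are holomorphic, by Theorem
\ref{thm:forms}.

Let $f\Omega^k$ be holomorphic on $\bar U$, and let $D$ be an essential divisor.
If $D$ is not stationary, then it has index $1$ by Lemma \ref{lem:index}. So
$\Omega$ does not vanish along $D$, and $f$ has no pole along $D$. Combined with
Lemma \ref{lem:indicial}, this shows that $p^*f$ has no pole along any $Z_a$
which lies above an indicial component.

Now let $D$ be stationary, and let $x(u)$ be a disc transversal to $D$ at a
general point. By \eqref{leading}, the arc $(u^m,u^m\cdot x(u))$ tends to
$(0,c)$, where $c\neq0$ is an equilibrium. After replacing $u$ by a power, this
arc lifts to $Z$ and tends to a point $\tilde c$ above $(0,c)$. By (E), all
components $Z_a$ through $\tilde c$ lie above indicial components. So $p^*f$ has
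no polar divisor through $\tilde c$. As $Z$ is normal, $p^*f$ is regular at
$\tilde c$. Hence $f(x(u))$ is bounded, and $f$ has no pole along $D$. We
conclude by Lemma \ref{lem:kawamata}. \qed

\medskip
Without (E) we obtain the following statement.

\begin{corollary}\label{cor:painleve}
Suppose that every component of $N$ is attracted. Then the system is a.c.i.\ if
and only if no solution of any of the $\X_i$ in a generic fiber has an algebraic
branch point.
\end{corollary}

\begin{proof}
The necessity is clear. Conversely, Theorem \ref{thm:forms} applies, and for
each essential divisor at least one $\X_i$ is in case ($\beta$). So all indices
are equal to $1$, and Lemma \ref{lem:kawamata} applies.
\end{proof}

\section{Completion of the singular fibers}

\begin{theorem}\label{thm:completion}
Suppose that the system is a.c.i.\ and that the origin is the only equilibrium
in $N$. Then $M$ is a dense open subset of a smooth variety $\bar M$ with the
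following properties.
\begin{enumerate}
\item The map $F$ extends to a flat projective morphism
$\bar F:\bar M\to\C^s$, and $\Theta=\bar M\setminus M$ is a relatively ample
divisor. The $\X_i$ extend to complete vector fields, and $\Theta$ contains no
orbit of $\X$.
\item The action of $\C^*$ extends. The set $\cI$ is finite, and the fixed
points are the origin and one point $p_c$ for each $c\in\cI$. The weights on the
tangent space at $p_c$ are the Kowalevski exponents at $c$.
\item The fiber $\bar N=\bar F^{-1}(0)$ is the disjoint union of the origin and
of affine spaces $A_c$, $c\in\cI$, where $\dim A_c$ is the number of negative
exponents at $c$, counted with multiplicity.
\end{enumerate}
\end{theorem}

As a complex manifold, $\bar M$ is Palais' globalization of the flow \cite{Pa}.
Enlargements of the phase space by Laurent solutions occur in
\cite{AM89,ES,AMV}, and the exponents are interpreted as weights of coordinates
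at infinity in \cite{Ch}. The point of the theorem is the properness and the
projectivity of all fibers. For the Mumford system, these come from the
compactified Jacobians of the spectral curves \cite{Be}.

\subsection{The flow is meromorphic}
If the solution through $x\in M$ continues holomorphically along two paths with
the same end point, then the two values agree, because they agree for nearby
points in generic fibers. So this solution has a maximal domain $T_x\subset\C$.
The set $\{(x,t)\mid t\in T_x\}$ is open, $\Phi$ is holomorphic on it, and
$T_{\Phi_tx}=T_x-t$.

We recall Levi's theorem \cite[Ch.~1]{Siu}. Let a function be holomorphic on the
product of a domain in $\C^n$ and an annulus. If it extends meromorphically to
the disc for all values of the first variable in a non-empty open set, then it
extends meromorphically to the product of the domain and the disc. We apply this
to the coordinates of $\Phi$, using the generic fibers, and obtain:
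\begin{enumerate}
\item[($*$)] If $T_x$ contains a circle $|t|=R$, then $\Phi$ is meromorphic near
$\{x\}\times\{|t|\leqslant R\}$, and $T_x$ omits only finitely many points of
this disc.
\end{enumerate}

\begin{lemma}\label{lem:flow}
The flow $\Phi$ is meromorphic on $M\times\C$. Its polar set meets
$\{x\}\times\C$ in the discrete set $\C\setminus T_x$. For every bounded
$B\subset\C^s$ there is a constant $C$ such that each $x\in F^{-1}(B)$ satisfies
$\|\Phi_tx\|\leqslant C$ for some $t\in T_x$ with $|t|\leqslant C$.
\end{lemma}

\begin{proof}
Let $q\in N$ with $\|q\|=1$. By Proposition \ref{prop:necessary} and Lemma
\ref{lem:decay}, $T_q$ contains a circle centered at $0$ on which
$\|\Phi_tq\|<\|q\|/2$. The same circle works for all points near $q$. If
$x\in F^{-1}(B)$ is large, then $\|x\|^{-1}\cdot x$ is close to $N$. By
compactness and \eqref{scaling}, there are thus constants $C_0$ and $R$ with the
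following property. For $x\in F^{-1}(B)$ with $\|x\|\geqslant C_0$, the set
$T_x$ contains a circle, centered at $0$ and of radius at most $R/\|x\|$, on
which $\|\Phi_tx\|\leqslant\|x\|/2$. Iterating, we reach the ball
$\|x\|\leqslant C_0$ in a time of modulus at most $2R/C_0$. This proves the last
assertion.

Choose $\delta>0$ such that $T_x$ contains the disc $|t|<\delta$ whenever
$\|x\|\leqslant C_0$. We claim that, for all $x\in F^{-1}(B)$, the complement of
$T_x$ has no accumulation point in this disc. We argue by induction on the least
$k\geqslant0$ with $\|x\|\leqslant2^kC_0$. For $k>0$, consider the circle found
above. Inside it, the complement of $T_x$ is finite by ($*$). At distance less
than $\delta$ from it, the complement has no accumulation point, by induction.
This proves the claim.

Applying the claim to all points of a solution, we see that $\C\setminus T_x$
has no accumulation point in the open $\delta$-neighborhood of $T_x$. This
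neighborhood is therefore equal to the closure of $T_x$, so it is all of $\C$.
Hence $\C\setminus T_x$ is discrete, and the lemma follows from ($*$).
\end{proof}

\subsection{Proof of Theorem \ref{thm:completion}}
Let $\bar M$ be the quotient of $M\times\C$ by the equivalence relation which
identifies $(x,t+t')$ with $(\Phi_{t'}x,t)$ for $t'\in T_x$. This relation is
closed. Indeed, suppose that $x_k\to x$, $t_k\to t$ and
$\Phi_{t_k}x_k\to x'$. Choose $\epsilon\in T_{x'}$ with $t+\epsilon\in T_x$.
Then $\Phi_{t+\epsilon}x=\Phi_\epsilon x'$, so that $t\in T_x$ and
$\Phi_tx=x'$. Thus $\bar M$ is a Hausdorff complex manifold, covered by the open
sets $M\times\{t\}$. We identify $M$ with $M\times\{0\}$.

The flow of $\X$ extends to translation in $t$. The map $F$ and the fields
$\X_i$ extend, since they are invariant under this flow, and $\bar F$ is flat
because $F$ is. The group $\C^*$ acts by
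$\lambda\cdot(x,t)=(\lambda\cdot x,t/\lambda)$. By Lemma \ref{lem:flow}, the set
$\Theta$ is a hypersurface which meets every orbit of $\X$ in a discrete set of
times, and the $x_j$ are meromorphic on $\bar M$. Every point of $\bar M$ has a
representative $(x,t)$ with $|t|\leqslant1$. So the last assertion of that lemma
shows that $\bar F$ is proper. In particular, the $\X_i$ are complete.

We claim that $\Theta^k\cdot Y>0$ for every irreducible analytic subset
$Y\subset\bar N$ of dimension $k>0$. Moving $Y$ by the flow does not change this
number, so we may assume that $Y\not\subset\Theta$. Since $Y$ is compact, it
meets $\Theta$. Thus $\Theta|_Y$ is a non-zero effective cycle, and the claim
follows by induction on $k$. Every component of $\bar N$ is invariant under the
flow, so it meets $M$, and the functions $x_j$ show that it is a Moishezon
space. By the Nakai--Moishezon criterion for such spaces
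\cite[Theorem 3.11]{Kol}, $\Theta$ is ample on $\bar N$. It is then relatively
ample over a neighborhood of $0$ in $\C^s$ \cite[\S1]{Na}.

As $\C^s$ is Stein, for suitable large $k$ finitely many global sections of
$\cO(k\Theta)$ define, together with $\bar F$, an embedding of a neighborhood of
$\bar N$. By Fourier expansion under the circle group, global sections are
locally uniform limits of finite sums of weight homogeneous sections. The latter
are polynomials on $M$. So we may take for our sections weight homogeneous
polynomials $f_0,\dots,f_l$, among which are $1,x_1,\dots,x_n$. The map
$(\bar F,[f_0:\dots:f_l])$ is $\C^*$-equivariant, and it is an embedding over a
neighborhood of $0$. Hence it is a closed embedding of $\bar M$ in
$\C^s\times\mathbf P^l$. Its image is the closure of the image of $M$, so it is
algebraic. This proves (1).

Let $p\neq0$ be a fixed point of $\C^*$. By \eqref{scaling},
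$\Phi_tp=t^{-1}\cdot\Phi_1p$ for $t\ne0$. Hence $c=\Phi_1p$ lies in $M$, and
then in $\cI$. Conversely, $p_c=\Phi_{-1}c$ is fixed for every $c\in\cI$. The
fixed locus is compact, because it lies in $\bar N$, and $\Phi_1$ embeds it in
$M$. So it is finite. By \eqref{scaling}, $\Phi_1$ transforms $E$ into $E+\X$,
whose linear part at $c$ is $K(c)$. This proves (2).

Finally, $\bar N$ is the set of points $p$ such that $\lambda\cdot p$ has a
limit as $\lambda\to\infty$. By the theorem of Bia\l ynicki-Birula \cite{BB},
the points with a given limit form an affine space, whose dimension is the
number of negative weights at this fixed point. This proves (3). \qed

\section{Perturbations and examples}

\subsection{Terms of lower weight}
The criterion also applies to systems which are not weight homogeneous.

\begin{corollary}\label{cor:deform}
Let $(F,\X_i)$ be a weight homogeneous a.c.i.\ system which satisfies {\rm(E)}.
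Let $F'_j$ and $\X'_i$ be obtained from $F_j$ and $\X_i$ by adding polynomial
terms of lower weight. Suppose that the $\X_i'$ commute, annihilate $F'$, and
are independent at every point of its generic fiber. Then $(F',\X'_i)$ is a.c.i.
\end{corollary}

\begin{proof}
Homogenize $F'_j$ and $\X_i'$ by means of a new variable $z$ of weight $1$, and
add $z$ to the integrals. This gives a weight homogeneous integrable system on
$\C^{n+1}$, whose fibers with $z\ne0$ are rescalings of those of $F'$. Its zero
fiber is $\{0\}\times N$, with the original flows. Its Kowalevski matrices are
block triangular, with diagonal blocks $K(c)$ and $1$. So it satisfies (E) and
condition (b) of Theorem \ref{main}.
\end{proof}

\subsection{Examples}

\begin{example}[The Mumford system]
The phase space consists of triples of polynomials $(u,v,w)$ in $x$, where $u$
and $w$ are monic of degrees $g$ and $g+1$, and $\deg v<g$. The momentum map is
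$uw+v^2$ \cite{Mu}. Giving $x$ weight $2$ makes the system weight homogeneous,
with $\nu_i=2i-1$. The formulas for $\X_1$ in \cite[\S5]{IVY} show that an
equilibrium in $N$ satisfies $v=0$ and $(x-2u_{g-1})u^2=x^{2g+1}$, so it is the
origin. By \cite{IVY}, $N$ has a dense stratum on which the flows are
independent, and all solutions in $N$ are rational. On this stratum $u,v,w$ have
no common root, so $dF$ has maximal rank. By Theorem \ref{main}, the rational
solutions found in \cite{IVY} thus imply the algebraic integrability of the
Mumford system, without any use of smooth spectral curves.
\end{example}

\begin{example}[Natural Hamiltonians]
Let $H=\frac12\sum p_i^2+V(q)$, where $V$ is homogeneous of degree $3$ or $4$
and has an isolated critical point. Give $q$ the weight $w=2$ or $1$
respectively, and give $p$ the weight $w+1$. Then (E) holds. Suppose that $H$
belongs to a complete family of weight homogeneous integrals in involution, of
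weights greater than $2w+1$, which define a reduced zero fiber of half the
dimension of the phase space. As the Poisson structure is symplectic, the
components of this fiber are transitive. The indicial locus is given by the
$c\neq0$ with $V'(c)=-w(w+1)c$. The exponents are the numbers $\rho$ for which
$(\rho-w)(\rho-w-1)$ is an eigenvalue of $-V''(c)$. So, in any number of degrees
of freedom, such a system is a.c.i.\ if and only if all these eigenvalues have
the form $j(j+1)$ with $j\in\Z$.
\end{example}

\begin{example}[Kowalevski's top]
After a complex linear change of the variables and of time, the equations are
\begin{align*}
\dot u&=mu+\gamma, & \dot v&=-mv-\gamma, & \dot m&=\alpha-\beta,\\
\dot\alpha&=2m\alpha-2u\gamma, & \dot\beta&=-2m\beta+2v\gamma, &
\dot\gamma&=u\beta-v\alpha .
\end{align*}
The variables $u,v,m$ have weight $1$, and $\alpha,\beta,\gamma$ have weight
$2$. The integrals are
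\[
2uv+m^2-\alpha-\beta,\qquad (u^2+\alpha)(v^2+\beta),\qquad
\alpha\beta+\gamma^2,\qquad u\beta+v\alpha+m\gamma .
\]
The first two generate vector fields of weights $1$ and $3$, and the last two
are Casimirs. The Poisson structure has rank $4$ where
$\alpha\beta+\gamma^2\neq0$. The involution
$\sigma(u,v,m,\alpha,\beta,\gamma)=(v,u,-m,\beta,\alpha,-\gamma)$ preserves the
system.

To find $N$, we may assume by symmetry that $\alpha=-u^2$. If $u=0$, we get
\[
N_1=\{(0,v,m,0,m^2,0)\},\qquad \dot v=-mv,\quad\dot m=-m^2 .
\]
If $u\ne0$, put $\gamma=uh$. Then $\beta=h^2$, $uv=h(h+m)$ and
$(h+m)^2+u^2=0$. This gives two more components,
\[
N_\pm=\{(u,\pm ih,\pm iu-h,-u^2,h^2,uh)\},\qquad
\dot u=\pm iu^2,\quad\dot h=h^2,
\]
which are exchanged by $\sigma$. So $N=N_1\cup\sigma N_1\cup N_+\cup N_-$ has
dimension $2$, and all solutions in it are rational. The components $N_1$ and
$\sigma N_1$ are indicial, and $N_\pm$ contain no equilibrium except the origin.
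Hence (E) holds.

Up to $\sigma$, the indicial locus consists of the points $(0,v,1,0,1,0)$ and
$(i,-i,0,1,1,-i)$. At the former, $K$ is block triangular, with eigenvalues $4$
on $\alpha$; $1,3$ on $(u,\gamma)$; $-1,2$ on $(m,\beta)$; and $0$ on $v$. At
the latter, $K$ is block diagonal, with eigenvalues $-1,2,3$ on
$(u+v,m,\alpha-\beta)$ and $-1,2,4$ on $(u-v,\alpha+\beta,\gamma)$.

By Theorem \ref{main}, the top is a.c.i. This is of course known
\cite{Kow,AM88,AMV}. Corollary \ref{cor:deform} extends the conclusion to all
its integrable perturbations of lower weight. These include the gyrostat
\cite{Ye} and the analogue of the top on $\mathfrak{so}(4)$ \cite{Kom}.
\end{example}

\begin{remark}
Condition (E) cannot simply be omitted from Theorem \ref{main}. For $F=xy^2$,
with $x$ and $y$ of weight $1$, the equations are $\dot x=2xy$ and
$\dot y=-y^2$. All solutions are rational and the exponents are $-1$ and $3$,
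but the generic fiber is a rational curve. Here the component $y=0$ of $N$
consists of equilibria.

We do not know whether, under (E), the integrality of the exponents implies the
rationality of the solutions in $N$ when $N$ has a component which is neither
indicial nor transitive. Note also that Liouville integrability is a hypothesis
throughout: we do not deduce the existence of first integrals from Kowalevski's
condition.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AM82} M. Adler and P. van Moerbeke, \emph{Kowalewski's asymptotic
method, Kac--Moody Lie algebras and regularization}, Comm. Math. Phys.
\textbf{83} (1982), 83--106.

\bibitem{AM88} M. Adler and P. van Moerbeke, \emph{The Kowalewski and
H\'enon--Heiles motions as Manakov geodesic flows on $SO(4)$: a two-dimensional
family of Lax pairs}, Comm. Math. Phys. \textbf{113} (1988), 659--700.

\bibitem{AM89} M. Adler and P. van Moerbeke, \emph{The complex geometry of the
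Kowalewski--Painlev\'e analysis}, Invent. Math. \textbf{97} (1989), 3--51.

\bibitem{AMV} M. Adler, P. van Moerbeke and P. Vanhaecke, \emph{Algebraic
integrability, Painlev\'e geometry and Lie algebras}, Springer, 2004.

\bibitem{Be} A. Beauville, \emph{Jacobiennes des courbes spectrales et
syst\`emes hamiltoniens compl\`etement int\'egrables}, Acta Math. \textbf{164}
(1990), 211--235.

\bibitem{BB} A. Bia\l ynicki-Birula, \emph{Some theorems on actions of algebraic
groups}, Ann. of Math. \textbf{98} (1973), 480--497.

\bibitem{BCHM} C. Birkar, P. Cascini, C. Hacon and J. McKernan, \emph{Existence
of minimal models for varieties of log general type}, J. Amer. Math. Soc.
\textbf{23} (2010), 405--468.

\bibitem{Ch} H. Chiba, \emph{Kovalevskaya exponents and the space of initial
conditions of a quasi-homogeneous vector field}, J. Differential Equations
\textbf{259} (2015), 7681--7716.

\bibitem{ES} N. Ercolani and E. Siggia, \emph{Painlev\'e property and geometry},
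Phys. D \textbf{34} (1989), 303--346.

\bibitem{Ha} L. Haine, \emph{The algebraic complete integrability of geodesic
flow on $SO(N)$}, Comm. Math. Phys. \textbf{94} (1984), 271--287.

\bibitem{IVY} R. Inoue, P. Vanhaecke and T. Yamazaki, \emph{Singular fiber of
the Mumford system and rational solutions to the KdV hierarchy}, Comm. Pure
Appl. Math. \textbf{63} (2010), 508--532.

\bibitem{Ka} Y. Kawamata, \emph{Characterization of abelian varieties},
Compositio Math. \textbf{43} (1981), 253--276.

\bibitem{Kol} J. Koll\'ar, \emph{Projectivity of complete moduli}, J.
Differential Geom. \textbf{32} (1990), 235--268.

\bibitem{Kom} I. V. Komarov, \emph{Kowalewski basis for the hydrogen atom},
Theoret. and Math. Phys. \textbf{47} (1981), 320--324.

\bibitem{Kow} S. Kowalevski, \emph{Sur le probl\`eme de la rotation d'un corps
solide autour d'un point fixe}, Acta Math. \textbf{12} (1889), 177--232.

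\bibitem{LDD} B. L. Lietap Ndi, D. Dehainsala and J. Dongho, \emph{Algebraic
complete integrability of the $a_4^{(2)}$ Toda lattice}, SIGMA \textbf{20}
(2024), 087.

\bibitem{Mu} D. Mumford, \emph{Tata lectures on theta II}, Birkh\"auser, 1984.

\bibitem{Na} N. Nakayama, \emph{The lower semi-continuity of the plurigenera of
complex varieties}, Adv. Stud. Pure Math. \textbf{10} (1987), 551--590.

\bibitem{Pa} R. Palais, \emph{A global formulation of the Lie theory of
transformation groups}, Mem. Amer. Math. Soc. \textbf{22} (1957).

\bibitem{Siu} Y.-T. Siu, \emph{Techniques of extension of analytic objects},
Marcel Dekker, 1974.

\bibitem{Ye} H. M. Yehia, \emph{New integrable cases in the dynamics of rigid
bodies}, Mech. Res. Comm. \textbf{13} (1986), 169--172.

\bibitem{Yo} H. Yoshida, \emph{Necessary condition for the existence of
algebraic first integrals, I and II}, Celestial Mech. \textbf{31} (1983),
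363--399.

\end{thebibliography}

\end{document}
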